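\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gbar}{\bar G}
\newcommand{\triv}{\mathbf 1}
\newcommand{\Cy}[1]{\mathrm C_{#1}}
\newcommand{\Sw}{\mathrm{Sw}}
\let\iso\simeq
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
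\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Hyperelliptic curves and integral \'etale cohomology]
{Automorphisms of hyperelliptic curves\\ and integral \'etale cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a hyperelliptic curve in any characteristic $p\ge0$, and $G$ any
finite group of automorphisms commuting with the hyperelliptic involution.
We give an equation for $C/G$ and, for all $l\ne p$, a closed formula for
$H^1(C,\Z_l)$ as a $\Z_l[G]$-module. This extends work of T.~and
V.~Dokchitser on affine groups, $p\ne2$ and rational coefficients. The
integral formula holds for all cyclic covers of the line, tame or wild. For
general curves, the ramification data leave at most $|H_2(G,\Z_l)|$
possibilities for the module, and sometimes more than one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
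\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this paper is the action of a finite group $G$ on a
hyperelliptic curve $C$ and on its cohomology. T.~and V.~Dokchitser
\cite{DD} found closed forms for the curve $C/G$ and the representation
$H^1(C,\Q_l)$ when $G$ acts by affine maps and the characteristic is neither
$2$ nor $l$. We remove the restrictions on $G$ and on characteristic $2$, and
we determine the lattice $H^1(C,\Z_l)$ itself. When $l$ divides $|G|$, this is
finer information than the character.

Let $k$ be a field of characteristic $p\ge0$. By a hyperelliptic curve we mean
a smooth projective geometrically connected curve, of any genus, given by
$$
\begin{array}{lll}
  Y^2=f(X),   & f\in k[X]\text{ separable and non-constant} & (p\ne2),\\[2pt]
  Y^2+Y=f(X), & f\in k(X) & (p=2).
\end{array}
$$
Write $\iota$ for the hyperelliptic involution and $B\subset\PP^1(\bar k)$ for
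the branch locus of $X$. Let $G\subset\Aut_kC$ be a finite group commuting with
$\iota$; in genus $\ge2$ this is no condition. Its image in
$\Aut\PP^1_k=\PGL_2(k)$ is denoted by $\Gbar$.

\begin{theorem}[Quotient curve]\label{tquo}
Let $e$ be the order of the stabiliser of $\infty$ in $\Gbar$, and let $x$ be
the $e$th elementary symmetric function of the $g^*X$, $g\in\Gbar$.
\begin{enumerate}
\item If $\iota\in G$, then $C/G\iso\PP^1_k$, with coordinate $x$.
\item If $\iota\notin G$ and $p\ne2$, then
$$
  C/G:\ \ y^2=(-1)^{(e-1)|\Sigma|}\,\lc(f)\prod_{b\in\Sigma}(x-b).
$$
Here $\lc$ is the leading coefficient, and $\Sigma$ is the set of finite values
of $x$ at the points $P\in C(\bar k)$ with $\iota P\in GP$.
\item If $\iota\notin G$ and $p=2$, then
$$
  C/G:\ \ y^2+y=\lc(\phi)\prod_{a}\,(x-x(a))^{\ord_a(\phi)/|G_a|}.
$$
Here $a$ runs over representatives of the $G$-orbits on $\PP^1(\bar k)$ other
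than that of $\infty$, and $\phi=f+u^2+u\in k(X)$ with
$$
  u=\sum_{g\in G}(g^*Y-Y)\,g^*\theta,\qquad
  \theta=\frac{X^{|G|-1}}{\prod_{g\ne1}(X-g^*X)}.
$$
\end{enumerate}
\end{theorem}

To describe the cohomology we may enlarge $G$ so that $\iota\in G$. In fact
our main result needs less. Let $C$ be any smooth projective geometrically
connected curve and $G\subset\Aut C_{\bar k}$ a finite group such that
\begin{equation}\label{hyp}
  \text{$G$ has a cyclic normal subgroup $A\ne1$ with $C_{\bar k}/A\iso\PP^1$.}
  \tag{$*$}
\end{equation}
This covers hyperelliptic curves, for which $A=\langle\iota\rangle$, as well as
superelliptic and Artin--Schreier--Witt curves. Choose representatives
$P_1,\dots,P_s$ of the non-regular $G$-orbits on $C(\bar k)$. Let $G_i$ be the
stabiliser of $P_i$ and $G_{i,j}$ its ramification groups in the lower
numbering. Put
$$
  \Lambda=\Z_l[G]/(N),\qquad N=\sum_{a\in A}a.
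$$
For $\Gamma=\Z_l[G]$ or $\Lambda$ and $H<G$, let $\Gamma I(H)$ be the left ideal
of $\Gamma$ generated by the elements $h-1$, $h\in H$, and set
$$
  \cK(\Gamma)=\Bigl\{(z_1,\dots,z_s)\in\bigoplus_{i=1}^s\Gamma I(G_i)
  \ \Bigm|\ z_1+\dots+z_s=0\Bigr\}.
$$

\begin{theorem}[Integral \'etale cohomology]\label{tmain}
Assume \eqref{hyp}.
\begin{enumerate}
\item For every prime $l\ne p$ there is an isomorphism of
$\Z_l[G]$-modules\footnote{The Krull--Schmidt theorem holds for
$\Z_l[G]$-lattices, so a rational linear combination of lattices is represented
by at most one lattice. That it is represented by one here is part of the
assertion.}
$$
  H^1(C,\Z_l)\ \iso\ \cK(\Lambda)\oplus\Sw_\Lambda\ominus\Lambda,\qquad
  \Sw_\Lambda=\bigoplus_{i=1}^s\bigoplus_{j\ge1}
  \frac{|G_{i,j}|}{|G_i|}\,\Lambda I(G_{i,j}).
$$
\item For $l=p$, the dual of $H^1(C,\Z_p)$ is $\cK^\circ\oplus Q$, where
$\cK^\circ$ is $\cK(\Z_p[G])$ with its projective summands removed, and $Q$ is
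projective. If $|A|$ is a power of $p$, then $Q=0$. In general, $Q$ is
determined by the fact that $\cK^\circ\oplus Q$ has the Brauer character of the
space of regular differentials on $C_{\bar k}$ fixed by the Cartier operator.
\end{enumerate}
\end{theorem}

The term $\Sw_\Lambda$ vanishes for tame actions, and Lemma \ref{lswan}
evaluates it for all hyperelliptic curves. For affine $G$ and $f$ of odd
degree, the theorem implies that the isomorphism of \cite[Thm.~1.2]{DD} holds
integrally (Corollary \ref{caffine}). In (2), one cannot in general read off $Q$
from the ramification, as ordinary and supersingular elliptic curves with
$G=\{\pm1\}$ and $p>2$ show.

For hyperelliptic curves the character has a form close to that of \cite{DD}.
Suppose $\iota\in G$. If $p\ne2$, write $C$ as $Y^2=F(v)$, where $F$ is a binary
form of degree $|B|=2d$ and $(v,Y)\sim(tv,t^dY)$. Every $g\in G$ acts by
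$(v,Y)\mapsto(Mv,\gamma Y)$ for some $M\in\GL_2(\bar k)$ and
$\gamma\in\bar k^\times$. If $\lambda_1,\lambda_2$ are the eigenvalues of $M$, the
roots of unity $\mu_j(g)=\gamma\lambda_j^{-d}$ depend only on $g$. If $p=2$, put
$$
  \sigma(g)=\begin{cases}
  1&\text{if $g$ has odd order,}\\
  -1&\text{if $\iota g$ has odd order,}\\
  |C(\bar k)^g|-1&\text{otherwise.}\end{cases}
$$

\begin{theorem}[Characters]\label{tchar}
Let $C$ be hyperelliptic, and let $\chi_l$ be the character of $G$ on
$H^1(C,\Q_l)$.
\begin{enumerate}
\item If $p\ne2$ and $l\ne p$, then
$$
  \chi_l=\sum_{b\in B/G}\Ind_{G_b}^G\tilde\tau_b\ -\ (\tilde\mu_1+\tilde\mu_2).
$$
Here $\tau_b$ is the character of $G_b$ on the tangent line to $C$ at the point
above $b$, and $z\mapsto\tilde z$ is any embedding of the group of roots of
unity of $\bar k$ in $\bar\Q_l^\times$.
\item If $p=2$, then $\chi_2(g)=\sigma(g)(|B^g|-1)$ for all $g$, and
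$$
  \chi_l(g)=\sigma(g)(|B^g|-2)\qquad\text{for $l\ne2$ and $g\ne1,\iota$.}
$$
\end{enumerate}
\end{theorem}

It is natural to ask for a version of Theorem \ref{tmain}(1) without
\eqref{hyp}. There is none in terms of ramification alone, and the failure is
bounded by the Schur multiplier. By the \emph{ramification data} of an action
we mean the genus of $C/G$ and the $G$-set of points with non-trivial
stabiliser, together with their ramification groups and tangent characters.

\begin{theorem}[Arbitrary curves]\label{tall}
Fix $\bar k$, a finite group $G$ and a prime $l\ne p$. As $C$ runs over the
curves with a faithful $G$-action and given ramification data, the
$\Z_l[G]$-modules $H^1(C,\Z_l)$ fall into at most $|H_2(G,\Z_l)|$ isomorphism
classes. For $G=A_4$ and $l=2$ this bound is $2$, and it is attained by two
Galois covers of $\PP^1_{\mathbb C}$.
\end{theorem}

One reason to want the lattice is arithmetic. The formula of \cite{DD} enters
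the description of $l$-adic representations of hyperelliptic curves over local
fields of odd residue characteristic \cite{DDMM}; see \cite{LP} for
superelliptic curves. If a hyperelliptic curve has potentially good reduction,
in any residue characteristic $p$, then Theorem \ref{tmain} converts the action
of inertia on the reduced curve into its action on the prime-to-$p$ torsion of
the Jacobian.

The main new result is Theorem \ref{tmain}(1). After tensoring with $\Q_l$ it
becomes Weil's formula \cite[Ch.~VI, \S4]{SeL}. Its closest integral precedent
that we know of is due to Wang, Xue and Yu \cite{WXY}: if $G=A$ and every
ramified point is totally and tamely ramified, the Tate module is free over
$\Lambda$. Garnek \cite{Ga} has shown that ramification data determine the
crystalline lattice when $G$ has cyclic Sylow $p$-subgroups.
Theorem~\ref{tmain}(2) is a $\Z_p$-version of results of Nakajima \cite{Na} and
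Stalder \cite{St}, and rests on a projectivity statement that is also in the
work of Greither and Popescu \cite{GP}. For $l\ne p$, the characteristic
polynomials of individual automorphisms of hyperelliptic curves were found by
Guralnick and Howe \cite{GH}, so in that range only the form of
Theorem~\ref{tchar} is claimed as new.

\subsection*{Outline}
Theorem \ref{tquo} is proved in Section \ref{squo}. Section \ref{sgen} collects
standard facts on the cohomology of Galois covers. In Section \ref{scyc} we
reduce these modulo $N$ and prove Theorem \ref{tmain}. The reduction removes
$H^0$, and the one extension that remains splits because $\Lambda$ is
self-dual. (The module $\cK$ is modelled on the relation modules of Fox
calculus, but no presentation of a fundamental group is needed.) Section
\ref{shyp} specialises to hyperelliptic curves and proves Theorem \ref{tchar}.
Section~\ref{sall} proves Theorem \ref{tall}, and Section \ref{sex} contains
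examples.

\subsection*{Notation}
Modules are finitely generated left modules, and a lattice is a module that is
free over $\Z_l$. From Section \ref{sgen} on, we work over $\bar k$.

\smallskip
\begin{tabular}{ll}
$H^i(C,-)$ & \'etale cohomology of $C_{\bar k}$.\\
$G_a$, $Z^g$ & stabiliser of $a$, and fixed points of $g$ on a set $Z$.\\
$\bar g$ & the automorphism of $\PP^1$ induced by $g$.\\
$\Z_l[Z]^0$ & elements of degree $0$ in the permutation module on $Z$.\\
$L^*$ & the contragredient lattice $\mathrm{Hom}(L,\Z_l)$.\\
$\lc(\phi)$ & leading coefficient of $\phi\in k(X)$ at $X=\infty$.\\
$\Cy m$ & cyclic group of order $m$.
\end{tabular}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quotients by arbitrary groups}\label{squo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It is classical that some symmetric function of the $g^*X$ generates
$k(X)^{\Gbar}$. We need to know which one, and its leading term.

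\begin{lemma}\label{lx}
The function $x$ of Theorem \ref{tquo} has a pole of order $e$ at $\infty$, with
$\lc(x)=(-1)^{e-1}$, and $k(X)^{\Gbar}=k(x)$.
\end{lemma}

\begin{proof}
The only pole of $g^*X$ is a simple one at $g^{-1}\infty$. So exactly one term
of $x$ has a pole of order $e$ at $\infty$, namely the product of the
$g^*X=\alpha(g)X+\beta(g)$ over $g\in\Gbar_\infty$, and the others have smaller
order. The character $\alpha$ has cyclic image, say of order $m$, and its kernel
consists of translations, so has order $q=1$ or a power of $p$. Hence
$\lc(x)=(-1)^{(m-1)q}$, which equals $(-1)^{e-1}$ in $k$ because $e=mq$.

As $x$ is invariant, it has a pole of order $e$ at each of the $|\Gbar|/e$ points
in the orbit of $\infty$, and it has no others. Thus $[k(X):k(x)]=|\Gbar|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tquo}]
(1) is the lemma. Suppose $\iota\notin G$. Then $G\iso\Gbar$, the extension
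$k(C)^G/k(x)$ is quadratic with group $\langle\iota\rangle$, and $k(C)$ is the
compositum of $k(C)^G$ and $k(X)$.

(2) Write $k(C)^G=k(x,\sqrt{F_1})$ with $F_1\in k[x]$. The cover $C/G\to\PP^1$ is
ramified at the image of $P$ if and only if $\iota P\in GP$. So $\Sigma$ is the
set of roots of $F_1$ of odd multiplicity. The $X$-coordinate of such a $P$ lies
in $B$ or is fixed by a non-trivial element of $\PGL_2(k)$, so it is separable
over $k$. Since $\Sigma$ is Galois stable, $F_0=\prod_{b\in\Sigma}(x-b)$ lies in
$k[x]$. Now $F_1=c\,F_0w^2$ with $c\in k^\times$ and $w$ monic, and $w\in k[x]$
because $w^2\in k[x]$ and $p\ne2$. Therefore $C/G$ is the curve $y^2=cF_0(x)$.

It remains to find $c$ modulo squares. We have
$k(X,\sqrt{cF_0(x)})=k(X,\sqrt f)$, so $cF_0(x)/f(X)$ is a square in $k(X)$. By
Lemma \ref{lx} its leading coefficient is $(-1)^{(e-1)|\Sigma|}c/\lc(f)$, and this
must be a square in $k$.

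(3) As $g$ commutes with $\iota:Y\mapsto Y+1$, the function $g^*Y-Y$ lies in
$k(X)$. Lagrange interpolation of the polynomial $t^{|G|-1}$ at the points $g^*X$
gives $\sum_gg^*\theta=1$. Hence
$$
  y=\sum_{g\in G}g^*(\theta Y)=Y+u
$$
is $G$-invariant; this is the usual proof of additive Hilbert 90. It is not
fixed by $\iota$, so it generates $k(C)^G$ over $k(x)$, and $y^2+y=\phi$. In
particular $\phi$ is invariant and non-zero. The function $x-x(a)$ has leading
coefficient $1$, and its zeros are the points of $Ga$, each of order $|G_a|$.
Factorising $\phi$ in $\bar k(x)$ gives the stated formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral cohomology of Galois covers}\label{sgen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $C$ is any smooth projective connected curve over $\bar k$, and
$G\subset\Aut C$ is finite. Let $S\subset C$ be a non-empty finite $G$-stable set
such that $G$ acts freely on $U=C\setminus S$. Let $P_1,\dots,P_s$ represent the
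orbits on $S$, with groups $G_i$ and $G_{i,j}$ as before, and let $h$ be the
genus of $C/G$.

We use the following known results.
\begin{itemize}
\item[(a)] A projective $\Z_l[G]$-module is determined by its character, which
vanishes on elements of order divisible by $l$ \cite[\S\S16.1--16.2]{SeR}. The
same holds over the integers of a finite extension of $\Q_l$.
\item[(b)] For $l\ne p$ there is a projective $\Z_l[G]$-module $\Sw$ with
character
$$
  \mathrm{sw}=\sum_{i}\sum_{j\ge1}\frac{|G_{i,j}|}{|G_i|}
  \bigl(\mathrm{reg}-\Ind_{G_{i,j}}^G\triv\bigr),
$$
where $\mathrm{reg}$ is the regular character \cite[\S19.2]{SeR}.
\item[(c)] For $l\ne p$ the character of $H^1(C,\Q_l)$ is
\cite[Ch.~VI, \S4]{SeL}
$$
  2\cdot\triv+(2h-2)\,\mathrm{reg}
  +\sum_i(\mathrm{reg}-\Ind_{G_i}^G\triv)+\mathrm{sw}.
$$
\item[(d)] As $G$ acts freely on $U$, for every prime $l$ the complex
$R\Gamma_c(U,\Z_l)$ is represented by a bounded complex of projective
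$\Z_l[G]$-modules \cite[Rapport, \S4]{SGA}. By Poincar\'e duality, so is
$R\Gamma(U,\Z_l)$ if $l\ne p$.
\end{itemize}
For $l\ne p$ we fix an identification $\Z_l(1)\iso\Z_l$.

\begin{lemma}\label{lcancel}
If two lattices $L,L'$ have the same character, and $L\oplus Q\iso L'\oplus Q'$
with $Q,Q'$ projective over $\Z_l[G]$, then $L\iso L'$.
\end{lemma}

\begin{proof}
By (a) we have $Q\iso Q'$, and Krull--Schmidt allows us to cancel.
\end{proof}

\begin{proposition}\label{pseq}
If $l\ne p$, there are exact sequences of lattices
\begin{gather}
  0\to H^1(C,\Z_l)\to H^1(U,\Z_l)\xrightarrow{\ \rho\ }\Z_l[S]^0\to0,
  \label{egysin}\\
  0\to\Z_l\to Q_0\to Q_1\to H^1(U,\Z_l)\to0,\label{eperf}
\end{gather}
where $[Q_0\to Q_1]$ is a complex of projectives representing
$R\Gamma(U,\Z_l)$, and
\begin{equation}\label{eeuler}
  Q_1\oplus\Z_l[G]^2\ \iso\ Q_0\oplus\Z_l[G]^{2h+s}\oplus\Sw.
\end{equation}
If $l=p$, there is an exact sequence with $\Pi$ projective,
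\begin{equation}\label{ep}
  0\to H^1(C,\Z_p)^*\to\Pi\to\Z_p[S]^0\to0.
\end{equation}
\end{proposition}

\begin{proof}
A bounded complex of projectives whose cohomology is torsion-free and lies in
degrees $[a,b]$ can be shortened to one in degrees $[a,b]$. Indeed, at the top
end a surjection onto a projective splits. At the bottom end we have an
injection of a projective with torsion-free cokernel, and this splits as well,
because the dual of a projective is projective.

Let $l\ne p$. Then \eqref{egysin} is the Gysin sequence, with $\rho$ given by
the residues. As $U$ is affine and connected, its only other cohomology is
$H^0=\Z_l$, and (d) gives \eqref{eperf}. By these two sequences and (c), the
characters of $Q_1$ and $Q_0$ differ by $(2h-2+s)\,\mathrm{reg}+\mathrm{sw}$. So
\eqref{eeuler} follows from (a) and (b).

Let $l=p$. Then $H^i(C,\Z_p)=0$ for $i\ge2$, by Artin--Schreier theory. Hence
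$H^i_c(U,\Z_p)=0$ for $i\ne1$, and
$$
  0\to\Z_p[S]/\Z_p\to H^1_c(U,\Z_p)\to H^1(C,\Z_p)\to0
$$
is an exact sequence of lattices. Its middle term is projective by (d), and its
dual is \eqref{ep}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral cohomology of cyclic covers of the line}\label{scyc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now assume \eqref{hyp} and prove Theorem \ref{tmain}. Take $S$ to be the set
of points with non-trivial stabiliser. It is non-empty because $\PP^1$ is simply
connected, and $h=0$. The element $N$ is central in $\Z_l[G]$, and $\Lambda$ is a
lattice. For a $\Z_l[G]$-module $L$ we write $L_\Lambda=L/NL$.

This agrees with the notation $\Sw_\Lambda$ of the introduction. Indeed, for
$j\ge1$ the group $G_{i,j}$ has order prime to $l\ne p$. So $\Z_l[G]I(G_{i,j})$ is
a direct summand of $\Z_l[G]$, with character
$\mathrm{reg}-\Ind_{G_{i,j}}^G\triv$, and its reduction modulo $N$ is
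$\Lambda I(G_{i,j})$. Now clear denominators in (b) and apply (a).

\begin{lemma}\label{lgen}
For any choice of the $P_i$, the groups $G_1,\dots,G_s$ generate $G$.
\end{lemma}

\begin{proof}
Let $H$ be the group they generate. As $A$ is cyclic and normal, $A\cap H$ is
normal in $G$. It contains every $A\cap G_i$, hence the stabiliser in $A$ of
every point of $C$. So $C/(A\cap H)\to C/A=\PP^1$ is unramified, and
$A\subset H$.

Let $a_i\in\PP^1$ be the image of $P_i$. These points lie in distinct
$G/A$-orbits, among which are all the non-regular ones. The stabiliser of $a_i$
is $G_iA/A$ both in $G/A$ and in $H/A$. So the two quotient maps have the same
ramification index $e_i$ and the same different exponent $d_i$ at $a_i$. The
Riemann--Hurwitz formula for the two actions on $\PP^1$ gives
$$
  2-\frac2{|G/A|}\ =\ \sum_{i=1}^s\frac{d_i}{e_i}\ \le\ 2-\frac2{|H/A|},
$$
and therefore $H=G$.
\end{proof}

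\begin{lemma}\label{lpres}
For every prime $l$ there are exact sequences
\begin{gather*}
  0\to\cK(\Z_l[G])\to\Z_l[G]^{s-1}\to\Z_l[S]^0\to0,\\
  0\to\cK(\Lambda)\to\Lambda^{s-1}\to(\Z_l[S]^0)_\Lambda\to0.
\end{gather*}
\end{lemma}

\begin{proof}
Identify $\Z_l[G]^{s-1}$ with the module of $s$-tuples $(z_i)$ with sum zero, and
send $(z_i)$ to $\sum z_iP_i\in\Z_l[S]^0$. The annihilator of $P_i$ is
$\Z_l[G]I(G_i)$, so the kernel is $\cK(\Z_l[G])$. For surjectivity, take any
$\sum z_iP_i$ of degree $0$. Then $\sum z_i$ lies in the augmentation ideal, which
is $\sum_i\Z_l[G]I(G_i)$ by Lemma \ref{lgen}. So the $z_i$ can be changed to have
sum zero without changing $\sum z_iP_i$.

Reducing modulo $N$ gives a surjection $\Lambda^{s-1}\to(\Z_l[S]^0)_\Lambda$. If
$D\in\Z_l[S]$ and $ND$ has degree $0$, then so has $D$. Hence
$(\Z_l[S]^0)_\Lambda$ injects into
$\Z_l[S]_\Lambda=\bigoplus_i\Lambda/\Lambda I(G_i)$, and the kernel of the
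surjection is $\cK(\Lambda)$.
\end{proof}

\begin{lemma}\label{lsplit}
An exact sequence of $\Lambda$-lattices $0\to Q\to L\to L'\to0$ splits if $Q$ is
projective over $\Lambda$.
\end{lemma}

\begin{proof}
Since $N$ is invariant under $g\mapsto g^{-1}$, the dual of a $\Lambda$-lattice is
a $\Lambda$-lattice. Let $a$ generate $A$. Under the usual self-duality of
$\Z_l[G]$, the lattice $\Lambda^*$ consists of the elements whose coefficients
sum to zero on every coset of $A$. Thus $\Lambda^*=\Z_l[G](a-1)$. Right
multiplication by $a-1$ on $\Z_l[G]$ has kernel $\Z_l[G]N$, so
$\Lambda^*\iso\Lambda$. It follows that $Q^*$ is projective over $\Lambda$, and
the dual sequence splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
(1) Write $V=H^1(C,\Z_l)$, $W=H^1(U,\Z_l)$ and $D=\Z_l[S]^0$. The lattice $V^A$ is
zero because $H^1(C/A,\Q_l)=0$. So $NV=0$ and $V_\Lambda=V$. We claim that
\eqref{egysin} and \eqref{eperf} give exact sequences
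$$
  0\to V\to W_\Lambda\to D_\Lambda\to0,\qquad
  0\to Q_{0,\Lambda}\to Q_{1,\Lambda}\to W_\Lambda\to0.
$$
The functor $L\mapsto L_\Lambda$ is right exact, so only injectivity is in
question. On $\Q_l[G]$-modules the functor is exact and kills the trivial
representation. Hence both kernels are torsion, and they vanish because $V$ and
$Q_{0,\Lambda}$ are lattices.

Let $L$ be the kernel of the composite surjection
$Q_{1,\Lambda}\to W_\Lambda\to D_\Lambda$. The two sequences give
$0\to Q_{0,\Lambda}\to L\to V\to0$, so $L\iso V\oplus Q_{0,\Lambda}$ by Lemma
\ref{lsplit}. Lemma \ref{lpres} provides a second surjection from a projective
$\Lambda$-module onto $D_\Lambda$, and Schanuel's lemma yields
$$
  V\oplus Q_{0,\Lambda}\oplus\Lambda^{s-1}\ \iso\ \cK(\Lambda)\oplus Q_{1,\Lambda}.
$$
Add $\Lambda^2$ to both sides and use \eqref{eeuler} modulo $N$:
$$
  V\oplus Q_{0,\Lambda}\oplus\Lambda^{s+1}\ \iso\
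  \cK(\Lambda)\oplus Q_{0,\Lambda}\oplus\Lambda^s\oplus\Sw_\Lambda.
$$
By Krull--Schmidt, $V\oplus\Lambda\iso\cK(\Lambda)\oplus\Sw_\Lambda$.

(2) Write $V=H^1(C,\Z_p)^*$, the $p$-adic Tate module of the Jacobian $J$ of
$C$. Schanuel's lemma applied to \eqref{ep} and Lemma \ref{lpres} gives
$$
  V\oplus\Z_p[G]^{s-1}\ \iso\ \cK(\Z_p[G])\oplus\Pi.
$$
So $V\iso\cK^\circ\oplus Q$ with $Q$ projective. If $A$ is a $p$-group, then $Q$
is free over $\Z_p[A]$, and $V^A=0$ forces $Q=0$. In general, $V/pV=J(\bar k)[p]$
is canonically the space of regular differentials fixed by the Cartier operator
\cite[Prop.~10]{SeT}. This determines the Brauer character of $Q$, and hence
$Q$ by (a).
\end{proof}

\begin{remark}\label{rsum}
In two situations $\cK(\Lambda)$ can be replaced by a direct sum. If $G$ fixes
$P_1$, then forgetting $z_1$ identifies $\cK(\Lambda)$ with
$\bigoplus_{i>1}\Lambda I(G_i)$. If $l\nmid|A|$, then the sum map
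$\bigoplus_i\Lambda I(G_i)\to\Lambda$ is onto, since its cokernel is
$\Z_l/|A|\Z_l$ by Lemma \ref{lgen}. So it splits, and
$\cK(\Lambda)\iso\bigoplus_i\Lambda I(G_i)\ominus\Lambda$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology of hyperelliptic curves}\label{shyp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $C$ be hyperelliptic, $\iota\in G$ and $A=\langle\iota\rangle$, so that
$\Lambda=\Z_l[G]/(1+\iota)$. For $g\ne1$ write $i_P(g)$ for the multiplicity of
$P$ as a fixed point of $g$. If $\bar g\ne1$, then either $\bar g$ has order not
divisible by $p$ and two simple fixed points on $\PP^1$, or it has order $p$ and
one double fixed point.

\begin{lemma}\label{llocal}
Let $g\ne1,\iota$, and let $a\in\PP^1$ be a fixed point of $\bar g$ of multiplicity
$\nu$. Put $t_a=\frac12\sum_{P\mapsto a}(i_P(\iota g)-i_P(g))$.
\begin{enumerate}
\item If $a\notin B$, then either $g$ fixes both points above $a$, with
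$i_P(g)=\nu$ and $t_a=-\nu$, or it swaps them and $t_a=\nu$.
\item If $a\in B$, and $\nu=1$ or $p=2$, then $i_P(g)=\nu$ and $t_a=0$.
\item If $a\in B$, $\nu=2$ and $p\ne2$, then $\tau_a(g)=\pm1$,
$i_P(g)=2+\tau_a(g)$ and $t_a=-\tau_a(g)$.
\end{enumerate}
For $l\ne p$ we have $\chi_l(g)=\sum_at_a$, summed over the fixed points of
$\bar g$.
\end{lemma}

\begin{proof}
(1) holds because $C\to\PP^1$ is \'etale above $a$. If $a\in B$, then
$i_P(g)+i_P(\iota g)=2\nu$ by \cite[Ch.~IV, Prop.~3]{SeL}. Both terms are positive,
and $i_P(g)=1$ exactly when $\tau_a(g)\ne1$. This settles the case $\nu=1$. Let
$\nu=2$, so that $g^{2p}=1$. If $p=2$, then $\tau_a(g)=\tau_a(\iota g)=1$, and both
terms equal $2$. If $p\ne2$, then $\tau_a(g)=-\tau_a(\iota g)=\pm1$, and the terms
are $3$ and $1$ in the stated order.

The last claim follows from $\chi_l(\iota g)=-\chi_l(g)$ and the Lefschetz
formula $\chi_l(g)=2-\sum_Pi_P(g)$.
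\end{proof}

\begin{lemma}\label{lswan}
Let $p>0$ and $l\ne p$. Let $P_i$ lie above $a\in\PP^1$, and write
$|\Gbar_a|=mq$ with $q$ a power of $p$ and $p\nmid m$. The contribution of $P_i$
to $\Sw_\Lambda$ is
$$
  \frac{q+n_a-1}{mq}\,\Lambda\quad\text{if $p=2$ and $a\in B$,}
  \qquad\quad \frac1m\,\Lambda I(G_{i,1})\quad\text{otherwise.}
$$
Here $n_a$ is the least order of the pole of $f+w^2+w$ at $a$, for
$w\in\bar k(X)$.
\end{lemma}

\begin{proof}
The group $G_{i,1}$ is the Sylow $p$-subgroup of $G_i$, and Lemma \ref{llocal}
gives the rest of the filtration. If $a\notin B$, then $G_{i,1}$ has index $m$
and $G_{i,2}=1$. If $a\in B$ and $p\ne2$, then $G_{i,1}=G_{i,2}$ has index $2m$ and
$G_{i,3}=1$. If $a\in B$ and $p=2$, then $G_{i,1}$ has index $m$. As
$i_{P_i}(\iota)=n_a+1$, the remaining non-trivial groups are
$G_{i,j}=\langle\iota\rangle$ for $2\le j\le n_a$, of index $mq$. In this last case
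$\iota-1=-2$ is a unit in $\Lambda$, so all the non-zero ideals that occur equal
$\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tchar}]
(1) A matrix $M$ representing $\bar g$ permutes the roots of $F$, so
$F(Mv)=\gamma^2F(v)$ for some $\gamma$. The two lifts of $\bar g$ are
$(v,Y)\mapsto(Mv,\pm\gamma Y)$, which justifies the form of $g$ used in the
introduction. For $g=1$ and $g=\iota$, both sides of the formula equal $2d-2$ and
$2-2d$, respectively.

Let $\bar g\ne1$. A fixed point $a$ of multiplicity $\nu$ corresponds to an
eigenvector $v$ of $M$ whose eigenvalue $\lambda$ has algebraic multiplicity
$\nu$. Put $\mu=\gamma\lambda^{-d}$, so that $g(v,Y)=(v,\mu Y)$. If $a\notin B$,
then $\mu$ is $1$ or $-1$ according as $g$ fixes or swaps the points above $a$,
and $t_a=-\nu\tilde\mu$. If $a\in B$, take a linear form $\ell$ with
$\ell(v)\ne0$. Then $Y/\ell^d$ is a uniformiser above $a$, so $\mu=\tau_a(g)$, and
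Lemma \ref{llocal} gives $t_a=\tilde\tau_a(g)-\nu\tilde\mu$ for both values of
$\nu$. Summing over $a$,
$$
  \chi_l(g)=\sum_{b\in B^g}\tilde\tau_b(g)-\tilde\mu_1(g)-\tilde\mu_2(g),
$$
which is the required formula.

(2) Let $l\ne2$ and $\bar g\ne1$. If $\bar g$ has odd order, then so has exactly
one of $g,\iota g$, and that one cannot swap two points. So each of the
$2-|B^g|$ fixed points outside $B$ has $t_a=-\sigma(g)$, and those in $B$ have
$t_a=0$. Otherwise $\bar g$ has one double fixed point $a$. If $a\in B$, then
$\sigma(g)=0=t_a$. If $a\notin B$, then $B^g$ is empty and $t_a=-2\sigma(g)$.

Let $l=2$. If $g$ has even order, then $\chi_2(g)=1-|C(\bar k)^g|$ by \eqref{ep}
and (a). When $\iota g$ has odd order, $\iota$ is a power of $g$, so
$|C(\bar k)^g|=|B^g|$ and the formula holds. When $\bar g$ has order $2$, we get
$\chi_2(g)=-\sigma(g)$, and we have just seen that $\sigma(g)|B^g|=0$. The case of
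odd order follows because both sides change sign under $g\mapsto\iota g$.
\end{proof}

Now let $p\ne2$ and $l\ne p$, and suppose that $G$ is affine, that is, it acts
by $(X,Y)\mapsto(\alpha X+\beta,\gamma Y)$. Let $R$ be the set of roots of $f$.
Then $\{\mu_1,\mu_2\}=\{\gamma,\gamma\alpha^{-d}\}$, while $\tau_b=\gamma$ for
$b\in R$ and $\tau_\infty=\gamma\alpha^{-d}$ if $\infty\in B$. So $\chi_l$ is the
character of $\tilde\gamma\otimes\bar\Q_l[R]^0$, with $\tilde\gamma\tilde\alpha^{-d}$
subtracted if $|R|$ is even. This recovers \cite[Thm.~1.2]{DD}. In odd degree
the same expression describes the lattice.

\begin{corollary}\label{caffine}
Let $p\ne2$ and $l\ne p$, and suppose that $G$ is affine and $|R|$ is odd. Let
$\cO$ be the ring generated over $\Z_l$ by the values of $\tilde\gamma$. Then
$$
  H^1(C,\Z_l)\otimes\cO\ \iso\ \tilde\gamma\otimes\cO[R]^0
  \qquad\text{as $\cO[G]$-modules.}
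$$
\end{corollary}

\begin{proof}
The map $g\mapsto\tilde\gamma(g)\bar g$ identifies $\Lambda\otimes\cO$ with
$\cO[\Gbar]$, and the right-hand side with $\cO[R]^0$. The two sides have the same
character. By Theorem \ref{tmain} and Lemma~\ref{lcancel} (over $\cO$), it
suffices to show that $\cK(\Lambda)\otimes\cO$ and $\cO[R]^0$ agree up to
projective $\cO[\Gbar]$-summands.

By \cite[Lemma 2.1]{DD}, $\Gbar=T\rtimes\Cy m$, where $T$ is the group of
translations and so has order prime to $l$. If $m=1$, every lattice is
projective. Let $m>1$. By the same lemma, $\Gbar$ has exactly one non-regular
orbit $\Xi\iso\Gbar/\Cy m$ on $\mathbb A^1$. The group $\Cy m$ fixes one point of
$\Xi$ and acts freely on the rest of $\mathbb A^1$. So for every finite
$\Gbar$-stable set $Z$ with $\Xi\subset Z\subset\mathbb A^1$, the lattice $\cO[Z]^0$
is free over $\cO[\Cy m]$, and hence projective over $\cO[\Gbar]$.

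The group $G$ fixes the point at infinity. By Remark \ref{rsum},
$\cK(\Lambda)$ is the direct sum of the $\Lambda I(G_i)$ over the affine points
$P_i$. These have tame, hence cyclic, stabilisers $G_i=\langle g_i\rangle$. If
$P_i$ lies above $R$, then $g_i-1$ divides $\iota-1=-2$ in $\Lambda$, so
$\Lambda I(G_i)\iso\Lambda$.

If $\Xi\subset R$, then $\cK(\Lambda)$ is free and $\cO[R]^0$ is projective, as
required. Otherwise there is one more affine $P_i$, above $\Xi$. As $\gamma$ is
trivial on its stabiliser, it contributes $\cO[\Gbar]I(\Cy m)$. In this case $R$
is a union of regular orbits, so $\cO[R]^0$ is the sum of $\cO[\Gbar]^0$ and a free
module. Finally, $\cO[\Gbar]^0/\cO[\Gbar]I(\Cy m)\iso\cO[\Xi]^0$ is projective, so
it splits off.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary curves}\label{sall}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the setting of Section \ref{sgen}, with $l\ne p$. Let $S$ consist
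of the non-regular orbits and one regular orbit, so that the ramification data
determine the $G$-set $S$. Write $D=\Z_l[S]^0$.

For every $H<G$, the sequence \eqref{eperf} gives an isomorphism of Tate
cohomology groups, compatible with restriction,
$$
  \partial:\hat H^{-2}(H,H^1(U,\Z_l))\longrightarrow\hat H^0(H,\Z_l).
$$
Take $H=G$ and define
$$
  \eta=\partial^{-1}(1),\qquad \xi(C)=\rho_*\eta\in\hat H^{-2}(G,D).
$$
The class $\xi(C)$ plays the role of the fundamental class of $C/G$. Its use
below is analogous to the description of $\pi_2$ of a $4$-manifold by Hambleton
and Kreck \cite{HK}.

\begin{lemma}\label{lxi}
The ramification data and $\xi(C)$ determine the lattice $H^1(C,\Z_l)$.
\end{lemma}

\begin{proof}
Work in the stable category of $\Z_l[G]$-lattices, in which maps that factor
through a projective are zero. It is triangulated, short exact sequences give
triangles, and $\hat H^{-2}(G,L)$ is the group of morphisms $\Omega^{-2}\Z_l\to L$,
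where $\Omega$ is the syzygy functor. The class $\eta$ is the isomorphism
$\Omega^{-2}\Z_l\to H^1(U,\Z_l)$ defined by \eqref{eperf}. So \eqref{egysin} gives a
triangle
$$
  H^1(C,\Z_l)\longrightarrow\Omega^{-2}\Z_l
  \xrightarrow{\ \xi(C)\ }D\longrightarrow\Omega^{-1}H^1(C,\Z_l).
$$
Hence $\xi(C)$ determines $H^1(C,\Z_l)$ up to projective summands. The character
is determined by (c), and Lemma \ref{lcancel} applies.
\end{proof}

\begin{lemma}\label{lres}
The image of $\xi(C)$ in $\hat H^{-2}(G,\Z_l[S])$ depends only on the ramification
data.
\end{lemma}

\begin{proof}
By Shapiro's lemma this group is $\bigoplus_i\hat H^{-2}(G_i,\Z_l)$, the $i$th
projection being restriction to $G_i$ followed by taking the coefficient of
$P_i$. Further restriction to a Sylow $l$-subgroup $H$ of $G_i$ is injective. So it
suffices to determine $(\rho_i)_*\Res_H\eta\in\hat H^{-2}(H,\Z_l)$, where $\rho_i$ is
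the residue at $P_i$.

As $l\ne p$, the group $H$ is cyclic and scales a suitable uniformiser $t$ at
$P_i$ by the tangent character. The $H$-scheme $U_i=\Spec\bar k((t))$ therefore
depends only on the ramification data. Its cohomology is $\Z_l$ in degrees $0$ and
$1$ and zero elsewhere, so $R\Gamma(U_i,\Z_l)$ defines a map
$\partial_i:\hat H^{-2}(H,\Z_l)\to\hat H^0(H,\Z_l)$ in the same way as $\partial$.

The equivariant morphism $U_i\to U$ induces the identity on $H^0$ and $\rho_i$ on
$H^1$. Hence $\partial=\partial_i\circ(\rho_i)_*$. In particular $\partial_i$ is
onto, and so bijective, as both groups have order $|H|$. Thus
$(\rho_i)_*\Res_H\eta=\partial_i^{-1}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tall}]
The sequence $0\to D\to\Z_l[S]\to\Z_l\to0$ gives an exact sequence
$$
  H_2(G,\Z_l)=\hat H^{-3}(G,\Z_l)\longrightarrow\hat H^{-2}(G,D)
  \longrightarrow\hat H^{-2}(G,\Z_l[S]).
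$$
By Lemma \ref{lres} there are at most $|H_2(G,\Z_l)|$ possibilities for $\xi(C)$,
and Lemma \ref{lxi} gives the bound.

We have $H_2(A_4,\Z)=\Z/2$. The following two covers are suggested by the
Fried--Serre lifting invariant for $3$-cycles \cite{SeA}. Let $E/\mathbb C$ be the
curve $w^3=(z^2-1)/(z^2+1)$ of genus $2$, and $r$ a generator of its group of
automorphisms over the $z$-line. On $H^1(E,\F_2)\iso\F_2^4$ we have $1+r+r^2=0$.
The quadratic form $q(v)=v\cup rv$ has polar form
$v\cup(r+r^{-1})v'=v\cup v'$, so it takes the value $1$. Being a form in four
variables over a finite field, it also has a non-trivial zero.

For $v\ne0$, the $r$-stable plane $\langle v,rv\rangle$ defines an \'etale cover
$C_v\to E$ with group $H=\Cy2^2$. It is Galois over the $z$-line with group
$H\rtimes\langle r\rangle\iso A_4$. There are four non-regular orbits, each
isomorphic to $A_4/\Cy3$, and the tangent characters are pulled back from $E$.
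So the ramification data do not depend on $v$. Consider the exact sequence of
low degree terms
$$
  H_2(E,\Z)\to H_2(H,\Z)\to H_1(C_v,\Z)_H\to H_1(E,\Z).
$$
The group $H_2(H,\Z)=\Z/2$ is detected by the cup product of two independent
characters of $H$, so the first map sends the fundamental class to $q(v)$. As
$H_1(E,\Z)$ is torsion-free, the torsion subgroup of $H_1(C_v,\Z)_H$ has order $2$
if $q(v)=0$ and is trivial if $q(v)=1$. The lattices
$H^1(C_v,\Z_2)\iso H_1(C_v,\Z_2)$ are therefore different in the two cases.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{A non-affine quotient}
Let $p\ne2$ and $C:Y^2=c(X^8+aX^4+1)$ with $a\ne\pm2$. Let $G\iso\Cy2^2$ be
generated by $(X,Y)\mapsto(-X,-Y)$ and $(X,Y)\mapsto(1/X,Y/X^4)$. Then $e=2$ and
$x=-X^2-X^{-2}$. The set $\Sigma$ consists of the two roots of $x^2+a-2$, which
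come from $B$, and of $2$, which comes from the points with $X^2=-1$. Theorem
\ref{tquo} gives
$$
  C/G:\ y^2=-c\,(x-2)(x^2+a-2),
$$
and one checks that $y=(X^2+1)Y/X^3$ is invariant and satisfies this equation.

\subsection*{A large wild group}
Let $q$ be a power of $p>2$, let $C:Y^2=X^q-X$, and let $G$ be the group of all
automorphisms commuting with $\iota$. Then $\Gbar=\PGL_2(\F_q)$ has two
non-regular orbits, $\PP^1(\F_q)$ and its complement in $\PP^1(\F_{q^2})$. So
$G_1$ is the preimage of a Borel subgroup and $G_2\iso\Cy{q+1}$. For every
$l\ne p$, including $l=2$, Theorem \ref{tmain} and Lemma \ref{lswan} give
$$
  H^1(C,\Z_l)\ \iso\ \bigl(\Lambda I(G_1)\cap\Lambda I(G_2)\bigr)
  \oplus\tfrac1{q-1}\Lambda I(G_{1,1})\ominus\Lambda.
$$
The ranks on the right add up to $(q^3-q^2)+(q^2-1)-(q^3-q)=q-1$, which is twice
the genus.

\subsection*{Characteristic $2$}
Let $C:Y^2+Y=X^3$ over $\bar\F_2$ and $G=\SL_2(\F_3)$. This action is singled out
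in \cite{DD} as one to which their formula cannot extend. Here $G_1=G$ fixes the
point at infinity, where $m=3$, $q=4$ and $n_\infty=3$, and $G_2\iso\Cy3$. For odd
$l$ we find
$$
  H^1(C,\Z_l)\ \iso\ \Lambda I(\Cy3)\ominus\tfrac12\Lambda,
$$
of rank $8-6=2$. By Theorem \ref{tchar}(2), the elements of order $3$, $4$ and $6$
have traces $-1$, $0$ and $1$.

\end{document}
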